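\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\db}{\overline\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Filling real hypersurfaces by reparametrizing pseudoholomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. We give a short proof of the theorem of Sukhov and Tumanov
on filling one side of a real hypersurface in an almost complex manifold by
attached pseudoholomorphic discs. The proof rests on the invariance of the
Cauchy--Riemann equations under holomorphic changes of parameter and on a Hopf
lemma for the linearized equations.

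\section{Introduction}

Holomorphic discs with boundary in a real submanifold have been a basic tool of
complex analysis since Bishop \cite{Bi}, and Gromov \cite{Gr} brought their
pseudoholomorphic counterparts into symplectic geometry. In both settings they
are known as {\it Bishop discs}. A natural question about a real hypersurface is
whether its Bishop discs sweep out one of its sides.

This paper gives a new proof of the following theorem of Sukhov and Tumanov
\cite[Theorem 1.1]{ST2}.

\begin{theorem}\label{main}
Let $p$ be a point of a $C^\infty$ real hypersurface $E$ in an almost complex
manifold $(M,J)$. Suppose that there is no nonempty open subset of $E$ on which
the Levi form is identically zero, and that no $J$-complex hypersurface through
$p$ lies in $E$. Then some one-sided neighborhood of $p$ is filled by Bishop
discs of $E$.
\end{theorem}

For integrable structures the subject goes back to Tr\'epreau \cite{Tr} and
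Tumanov \cite{Tu1}, who need no condition on the Levi form. In general some such
condition is necessary. Ivashkovich and Rosay \cite{IR} found a hypersurface
with zero Levi form that contains no complex hypersurface, and Kruzhilin and
Sukhov \cite{KS} showed that small Bishop discs never leave a hypersurface with
zero Levi form.

The proof in \cite{ST2}, which is the only one known to us, relies on the
analysis carried out in \cite{ST1} in complex dimension 2. It puts $J$ in a
normal form along an embedded disc, expands the solution of the linearized
problem in series of integral operators, and isolates a leading term by
commutator estimates in spaces of functions singular at one boundary point.
Peak functions and a modification for doubly covered discs finish the argument.

We keep the outline of \cite{ST1,ST2}: if no disc is transverse to $E$ at $p$,
then either the Levi form vanishes on an open set or an evaluation map has
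degenerate rank and produces a complex hypersurface. We need none of the
machinery just listed. Instead we vary a disc $f$ by changing its parameter, and
we do so three times. Write $E=\{\rho=0\}$ and $u=\rho\circ f$, and suppose that
all small discs with $f(1)=p$ are tangent to $E$ at $p$.
\begin{enumerate}
\item Differentiating $f$ along a suitable holomorphic vector field moves its
boundary off $E$ with speed $(\partial u/\partial r)^2\ge0$ and preserves the
tangency at $p$. A Hopf lemma then gives $du=0$ on the whole circle.
\item Differentiating along $\zeta-1$ then gives $\Delta u(-1)=0$. Thus the Levi
form vanishes on the boundary velocity of $f$ at $-1$.
\item If these velocities do not cover an open subset of the complex tangent
bundle, M\"obius transformations show that the points $f(-1)$ form a complex
hypersurface through $p$.
\end{enumerate}

Several ingredients have earlier sources. For the standard structure, the
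conclusion of the first step can be drawn from the theory of the defect
\cite{Tu1,BRT}. The idea of turning a disc at one boundary point by pushing its
boundary off $E$ elsewhere is due to Tumanov; see \cite{Tu2,BZ}. Our Hopf lemma
is proved by the similarity principle of Carleman, Bers and Vekua (see
\cite{Ve}, and \cite{FHS} for systems), with a multiplier analogous to the real
matrix $G$ of \cite{Tu1}. That holomorphic vector fields give solutions of the
linearized equations is a standard fact. Apart from textbook analysis,
everything we use is proved below.

\section{Preliminaries}

\subsection{Coordinates and the Levi form}

All manifolds and structures are of class $C^\infty$. Let $n=\dim_\C M$, and let
$HE$ be the bundle with fibers $H_qE=T_qE\cap JT_qE$. The hypothesis on the Levi
form forces $n\ge2$. By flattening $E$ and then making a real linear change, we
choose coordinates $z\in\C^n$ near $p$ in which
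\[
p=0,\qquad J(0)=i,\qquad E=\{\rho=0\},\qquad \rho=\Re z_n .
\]
We regard $J(z)$ as a real linear operator on $\C^n$, and we put
$\hat z=(z_1,\dots,z_{n-1})$. Since $H_0E=\{X\in\C^n:X_n=0\}$, we may shrink the
chart so that $X\mapsto\hat X$ is an isomorphism $H_qE\to\C^{n-1}$ for each of
its points $q\in E$.

Let $\D$ be the unit disc, with variable $\zeta=\xi+i\eta=re^{i\theta}$ and
boundary $b\D$. A map $f:\D\to\C^n$ is {\it $J$-holomorphic} if
\begin{equation}\label{CR}
\db_Jf:=\tfrac12\bigl(f_\xi+J(f)f_\eta\bigr)=0 .
\end{equation}
Solutions of class $C^1$ are smooth in $\D$ \cite[Appendix B]{MS}. Throughout,
$u$ denotes the function $\rho\circ f=\Re f_n$ associated with the map $f$ under
discussion.

The {\it Levi form} of $E$ at $q$ is the restriction to $H_qE$ of the quadratic
form $L_q(X)=-d(d\rho\circ J)_q(X,JX)$. For a $J$-holomorphic $f$, the pullback
of $d\rho\circ J$ is $u_\eta\,d\xi-u_\xi\,d\eta$. Taking the exterior derivative
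gives the familiar identity
\begin{equation}\label{Levi}
\Delta u=L_f(f_\xi)=L_f(f_\eta),
\end{equation}
which holds up to the boundary if $f\in C^2(\overline\D)$.

\subsection{The linear $\db$-equation}

Fix $0<\alpha<1$. We use two classical facts \cite{Ve}. First, for every integer
$k\ge1$ the Schwarz problem is uniquely solvable: the map
\begin{equation}\label{Schwarz}
w\longmapsto\bigl(\db w,\ \Re w|_{b\D},\ \Im w(1)\bigr)
\end{equation}
is an isomorphism from $C^{k,\alpha}(\overline\D,\C^n)$ onto
$C^{k-1,\alpha}(\overline\D,\C^n)\times C^{k,\alpha}(b\D,\R^n)\times\R^n$.

Second, for $\psi\in L^\infty(\D)$ the Cauchy--Green integral
\[
K\psi(\zeta)=\frac1\pi\iint_\D\frac{\psi(\tau)}{\zeta-\tau}\,dA(\tau)
\]
is continuous on $\C$, holomorphic off $\overline\D$, zero at infinity, and
bounded by $2\|\psi\|_\infty$. It satisfies $\db K\psi=\psi$ in $\D$ in the sense
of distributions. Consequently
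\[
T\psi(\zeta)=K\psi(\zeta)+\overline{K\psi(1/\overline\zeta)}-2\Re K\psi(1)
\]
defines a real linear operator $L^\infty(\D,\C^n)\to C(\overline\D,\C^n)$ with
\begin{equation}\label{T}
\db T\psi=\psi,\qquad \Im T\psi|_{b\D}=0,\qquad T\psi(1)=0,\qquad \|T\|\le8 .
\end{equation}

\section{Bishop discs and their variations}

A {\it Bishop disc} is a $J$-holomorphic map $f$, continuous on $\overline\D$,
with $f(b\D)\subset E$, that is, $u=0$ on $b\D$. It is {\it attached at $p$} if
$f(1)=p$. A Bishop disc of class $C^1(\overline\D)$ is {\it tangent} to $E$ at
$\zeta\in b\D$ if $du=0$ at $\zeta$, and {\it transverse} there otherwise. Since
$u_\theta=0$ on $b\D$, tangency amounts to $u_r(\zeta)=0$.

The map
\[
\Psi(f)=\bigl(\db_Jf,\ \Re f|_{b\D},\ \Im f(1)\bigr)
\]
is smooth near $0$ in $C^{k,\alpha}(\overline\D,\C^n)$, and its derivative at $0$
is (\ref{Schwarz}). By the inverse function theorem, $\Psi$ is a diffeomorphism
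of a ball $U_k\subset C^{k,\alpha}(\overline\D,\C^n)$ centered at $0$ onto an
open set. We need only $k=1,2,3$. We first choose $U_1$, small enough for
Lemma~\ref{Hopf} below, and then arrange that $U_3\subset U_2\subset U_1$.

Let $\A_k$ be the set of all Bishop discs in $U_k$ attached at $p$. It is the
preimage under $\Psi|_{U_k}$ of the closed subspace
$\{(0,h,0):h_n=0,\ h(1)=0\}$. Hence it is a Banach submanifold of $U_k$, and it
contains the constant disc $0$.

By a {\it variation} of $f\in\A_1$ we mean a solution
$w\in C^{1,\alpha}(\overline\D,\C^n)$ of the linearization of (\ref{CR}) that
vanishes at $1$:
\begin{equation}\label{lin}
w_\xi+J(f)w_\eta+\bigl(dJ(f)w\bigr)f_\eta=0,\qquad w(1)=0 .
\end{equation}
No other boundary condition is imposed. For a complex function $a$, let
$\partial_a=(\Re a)\,\partial_\xi+(\Im a)\,\partial_\eta$ be differentiation along
$a$, viewed as a vector field.

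\begin{lemma}\label{var}
Let $f\in\A_k$.
\begin{itemize}
\item[(i)] Every $h\in C^{k,\alpha}(b\D,\R^n)$ with $h(1)=0$ equals
$\Re w|_{b\D}$ for some variation $w\in C^{k,\alpha}$ of $f$.
\item[(ii)] The tangent space $T_f\A_k$ consists of the variations
$w\in C^{k,\alpha}$ with $\Re w_n=0$ on $b\D$.
\item[(iii)] Suppose that $f\in C^{k+1,\alpha}(\overline\D)$, and that
$a\in C^{k,\alpha}(\overline\D)$ is holomorphic with $a(1)=0$. Then
$w=\partial_af$ is a variation of class $C^{k,\alpha}$, and
$\Re w_n=\partial_au$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the invertibility of $d\Psi(f)$. For (iii), note
that on any relatively compact subdomain of $\D$ the map
$\zeta\mapsto f(\zeta+sa(\zeta))$ satisfies (\ref{CR}) for small real $s$.
Differentiating at $s=0$ gives (\ref{lin}).
\end{proof}

As in \cite{Tu1,ST2}, one transverse disc is enough for filling.

\begin{proposition}\label{fill}
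If some $f\in\A_1$ is transverse to $E$ at $1$, then Bishop discs fill a
one-sided neighborhood of $p$.
\end{proposition}

\begin{proof}
For $q\in E$ near $0$, the map
$f^q=\Psi^{-1}\bigl(\Psi(f)+(0,\Re q,\Im q)\bigr)$ is a Bishop disc with
$f^q(1)=q$. The map $(q,r)\mapsto f^q(r)$ is of class $C^1$ for $r\le1$, and the
formula $2q-f^q(2-r)$ extends it to $r>1$ as a $C^1$ map. It is the identity of
$E$ for $r=1$, and its $r$-derivative at $(0,1)$ is transverse to $E$. It is
therefore a local diffeomorphism near $(0,1)$ that takes $\{r<1\}$ onto one side
of $E$.
\end{proof}

The next statement takes the place of the key theorem of \cite{ST2}. It concerns
a single value of the Levi form, which turns out to suffice.

\begin{theorem}\label{key}
Suppose that every disc in $\A_1$ is tangent to $E$ at $1$. Then
\begin{itemize}
\item[(i)] every $f\in\A_2$ is tangent to $E$ at all points of $b\D$;
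\item[(ii)] every $f\in\A_3$ satisfies $L_{f(-1)}\bigl(f_\eta(-1)\bigr)=0$.
\end{itemize}
\end{theorem}

The proof occupies the next section.

\section{Infinitesimal analysis of tangent discs}

Consider the continuous linear functional
\[
\ell(w)=\partial_r\Re w_n(1),\qquad w\in C^{1,\alpha}(\overline\D,\C^n).
\]

\subsection{A Hopf lemma}

\begin{lemma}\label{Hopf}
If $U_1$ is small enough, the following holds for every $f\in\A_1$. Let $w$ be a
variation of $f$ with $\Re w=(0,\dots,0,\chi)$ on $b\D$, where $\chi\ge0$ and
$\chi\not\equiv0$. Then $\ell(w)<0$.
\end{lemma}

\begin{proof}
Define a real linear operator on $\C^n$ by $P(z)X=\Re X-i\Re(J(z)X)$. Then
$PJ=iP$, and $P(0)$ is the identity, so $P(z)$ is invertible near $0$. Put
$v=P(f)w$. Then $\Re v=\Re w$, $v(1)=0$, and
\[
2\db v=P(f)\bigl(w_\xi+J(f)w_\eta\bigr)
+\partial_\xi[P(f)]\,w+i\,\partial_\eta[P(f)]\,w .
\]
By (\ref{lin}), $|\db v|\le C|df|\,|v|$, where $C$ depends only on $J$ near $0$.
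We take $U_1$ so small that $C|df|\le1/24$. Regard $v$ as a column, and let
$B=|v|^{-2}(\db v)\,\overline v^{\,t}$ where $v\ne0$, and $B=0$ where $v=0$. This
is a measurable complex matrix function with
\[
\db v=Bv,\qquad \|B\|\le1/24 .
\]

Let $e$ be the row $(0,\dots,0,1)$. By (\ref{T}), the operator $g\mapsto T(gB)$
has norm at most $1/3$ on continuous rows. Hence the equation $g=e-T(gB)$ has a
solution $g\in C(\overline\D,\C^n)$, and
\[
\db g=-gB,\qquad \Im g|_{b\D}=0,\qquad g(1)=e,\qquad |g-e|\le1/2 .
\]
The scalar function $gv$ is continuous on $\overline\D$, and $\db(gv)=0$ in the
sense of distributions. Thus $\Re(gv)$ is harmonic. Since $g$ is real on $b\D$,
its boundary values are $g_n\chi\ge\chi/2$. By Harnack's inequality there is
$c>0$ such that $\Re(gv)(r)\ge c(1-r)$ for $0\le r<1$. As $r\to1$, we have
$g(r)\to e$ and $v(r)=O(1-r)$. Therefore
\[
\Re w_n(r)=\Re v_n(r)=\Re(gv)(r)+o(1-r),
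\]
and $\ell(w)\le-c$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

(i) By hypothesis the linear functional $\ell$ vanishes on $\A_1$, so it vanishes
on every tangent space of $\A_1$. Let $f\in\A_2$. Then
$u_r\in C^{1,\alpha}(b\D)$ and $u_r(1)=0$. By (\ref{Schwarz}) there is a
holomorphic function $\varphi\in C^{1,\alpha}(\overline\D)$ with
$\Re\varphi=u_r$ on $b\D$ and $\varphi(1)=0$. Put $a=\zeta\varphi$ and
$w=\partial_af$. By Lemma~\ref{var}(iii), $w$ is a variation, and on $b\D$
\[
\Re w_n=\partial_au=u_r\Re\varphi+u_\theta\Im\varphi=u_r^2 .
\]
Both $a$ and $du$ are Lipschitz and vanish at $1$. So
$\partial_au=O(|\zeta-1|^2)$, which gives $\ell(w)=0$.

By Lemma~\ref{var}(i), there is a variation $\tilde w$ with
$\Re\tilde w=(0,\dots,0,u_r^2)$ on $b\D$. By Lemma~\ref{var}(ii),
$\tilde w-w\in T_f\A_1$. Hence $\ell(\tilde w)=\ell(w)=0$, and Lemma~\ref{Hopf}
forces $u_r\equiv0$ on $b\D$.

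(ii) By (i), the linear functional $f\mapsto\partial_\xi\Re f_n(-1)$ vanishes on
$\A_2$, and so on its tangent spaces. Let $f\in\A_3$, $a=\zeta-1$, and
$w=\partial_af$. Again by (i), $\Re w_n=\partial_au=0$ on $b\D$, so
$w\in T_f\A_2$ by Lemma~\ref{var}. On the real axis
$\partial_au=(\xi-1)u_\xi$, and we obtain
\[
0=\partial_\xi\Re w_n(-1)=u_\xi(-1)-2u_{\xi\xi}(-1)=-2u_{\xi\xi}(-1).
\]
Also $u_{\eta\eta}(-1)=0$, because $u_\eta$ vanishes on $b\D$, whose tangent at
$-1$ is vertical. Thus $\Delta u(-1)=0$, and (\ref{Levi}) completes the
proof. \qed

\section{The evaluation map}

In this section we assume that every $f\in\A_3$ is tangent to $E$ at $-1$. Then
$f_\eta(-1)$ and $Jf_\eta(-1)=-f_\xi(-1)$ are both tangent to $E$, so we have a
map
\[
F:\A_3\to HE,\qquad F(f)=\bigl(f(-1),f_\eta(-1)\bigr).
\]

\subsection{Degenerate rank}

\begin{proposition}\label{rank}
If $F(\A_3)$ has empty interior in $HE$, then $E$ contains a $J$-complex
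hypersurface through $p$.
\end{proposition}

\begin{proof}
In the coordinates $(q,X)\mapsto(\hat q,\hat X,\Im q_n)$ on $HE$ we have
$F=(G,t)$, where
\[
G(f)=\bigl(\hat f(-1),\hat f_\eta(-1)\bigr),\qquad t(f)=\Im f_n(-1).
\]
The space $T_0\A_3$ contains all maps $(\varphi,0)$ in which $\varphi$ is a
$\C^{n-1}$-valued holomorphic polynomial vanishing at $1$. Hence $G$ is a
submersion at $0$, and on some neighborhood $V$ of $0$ in $\A_3$ it is, in a
suitable chart, the projection of a product of balls onto a factor. By
hypothesis $F$ is nowhere a submersion, so $dt=0$ on $\ker dG$ throughout $V$.
Thus $t$ is constant on the fibers of $G|_V$, that is,
\begin{equation}\label{graph}
t=\gamma\circ G\quad\hbox{on }V
\end{equation}
for a smooth function $\gamma$ with $\gamma(0,0)=0$.

In the group of automorphisms of $\D$ that fix $1$, choose a compact neighborhood
$\Sigma$ of the identity containing
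\[
\sigma_0(\zeta)=\frac{3\zeta-1}{3-\zeta};\qquad
\sigma_0(-1)=-1,\quad \sigma_0'(-1)=\tfrac12 .
\]
The operators $f\mapsto f\circ\sigma$, $\sigma\in\Sigma$, are uniformly bounded
on $C^{3,\alpha}$ and preserve the class of Bishop discs attached at $p$. The set
$V$ contains all such discs of sufficiently small norm. So there is a
neighborhood $V_0\subset V$ of $0$ such that $f\circ\sigma\in V$ for all
$f\in V_0$ and $\sigma\in\Sigma$. Since $G$ is open on $V$, there is an open ball
$\Omega\subset\C^{n-1}$ centered at $0$ with $\Omega\times\Omega\subset G(V_0)$.

Given $b,c\in\Omega$, pick $f\in V_0$ with $G(f)=(b,c)$. Then
$G(f\circ\sigma_0)=(b,c/2)$ and $t(f\circ\sigma_0)=t(f)$, so (\ref{graph}) gives
$\gamma(b,c)=\gamma(b,c/2)$. Iterating and passing to the limit, we get
$\gamma(b,c)=\gamma(b,0)$. Put
\[
S=\{(b,i\gamma(b,0)):b\in\Omega\}\subset E .
\]
This is a smooth manifold of real dimension $2n-2$ through $p$, and we have shown
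that
\begin{equation}\label{inS}
f(-1)\in S\quad\hbox{whenever } f\in V \hbox{ and } G(f)\in\Omega\times\Omega .
\end{equation}

Now let $q\in S$ and $X\in H_qE$ with $\hat X\in\Omega$. Pick $f\in V_0$ with
$G(f)=(\hat q,\hat X)$. By (\ref{inS}), $f(-1)=q$, and therefore
$f_\eta(-1)=X$. For $\sigma$ near the identity, (\ref{inS}) applies to
$f\circ\sigma$ as well. The points $\sigma(-1)$ fill an arc of $b\D$ around $-1$,
so $f$ maps this arc into $S$. Hence $X\in T_qS$. Such vectors $X$ span $H_qE$,
and comparing dimensions gives $T_qS=H_qE$. Thus $S$ is $J$-complex.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that every disc in $\A_1$ is tangent to $E$ at $1$. By
Theorem~\ref{key}, the map $F$ is defined and takes values in the set
\[
\{(q,X)\in HE: L_q(X)=0\}.
\]
This set has empty interior in $HE$. Indeed, a quadratic form that vanishes on a
nonempty open set is zero, so otherwise the Levi form would vanish identically on
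a nonempty open subset of $E$. Proposition~\ref{rank} now yields a $J$-complex
hypersurface in $E$ through $p$, contrary to the hypothesis. Hence some disc in
$\A_1$ is transverse to $E$ at $1$, and Proposition~\ref{fill} applies. \qed

\medskip
\noindent{\bf Remark.} Since $U_1$ may be taken arbitrarily small, the filling
discs can be chosen arbitrarily close to the constant disc $p$ in
$C^{1,\alpha}(\overline\D)$.

\end{document}
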